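# The exact order of lower large deviations for random walks on hyperbolic spaces, without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouëzel proved, without moment conditions, that a non-elementary random walk on a Gromov-hyperbolic space is exponentially unlikely to travel at a speed $r$ below its escape rate $\ell$. In the same generality, we determine this probability up to multiplicative constants for all $r$ in an interval $(r_0,\ell)$. It equals $n^{-1/2+o(1)}e^{-nI(r)}$, and on trees and CAT(−1) spaces it is comparable to $n^{-1/2}e^{-nI(r)}$. When all exponential moments are finite, the estimate holds for all feasible speeds below $\ell$, apart from an endpoint or one interval on which $I$ is affine. An example shows that this exception is needed.

## 1. Introduction

Let $X$ be a metric space whose Gromov products satisfy $(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta$. It need not be proper, geodesic or separable. Fix $o\in X$ and write $|g|=d(o,go)$.

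Let $\mu$ be a countably supported probability measure on the isometries of $X$. We assume that $\mu$ is *non-elementary*: the semigroup generated by its support contains two loxodromics with disjoint fixed points. Let $Z_n=g_1\cdots g_n$ be the random walk, $\ell=\lim\mathbb E|Z_n|/n\in(0,\infty]$ its escape rate, and $Z_\infty\in\partial X$ the limit of $Z_no$. Put
$$\Phi_n(t)=\mathbb E e^{t|Z_n|},\qquad \Lambda(t)=\lim_n\tfrac1n\log\Phi_n(t),\qquad I(r)=\sup_t\,(tr-\Lambda(t)).$$
The function $\Lambda$ is convex and nondecreasing. For $t\le0$, supermultiplicativity gives $\Phi_n(t)\le e^{n\Lambda(t)}\le1$. In particular $\Lambda(t)\to0$ as $t\uparrow0$.

### Previous results

Gouëzel [G, Theorems 1.2 and 1.3] proved that for every $r<\ell$ there is $\kappa>0$ with
$$\mathbb P(|Z_n|\le rn)\le\mathbb P\big((Z_no,Z_\infty)_o\le rn\big)\le e^{-\kappa n}.\tag{1.1}$$
Choi [Ch] extended the bound on $|Z_n|$ to spaces with contracting isometries. Boulanger, Mathieu, Sert and Sisto [BMSS] proved that $\mathbb P(|Z_n|\le rn)$ has an exponential rate, which determines it up to a factor $e^{o(n)}$. Under an exponential moment, Aoun, Mathieu and Sert [AMS] found the second-order expansion of $I$ at $\ell$.

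To my knowledge, the factor $e^{o(n)}$ has been determined only in special settings with moment conditions. These include nearest-neighbour walks on homogeneous trees [L] and products of random matrices with exponential moments [BM, XGL].

Corso [C1] asked about strict convexity and regularity of such rate functions. His recent preprint [C2] contains what he describes as the first results on strict convexity. I have seen only an excerpt of it, so I claim no priority for the statements below on strict convexity or its failure. The main new results are the probability estimates.

### New results

Call $\mu$ *degenerate* if $|g|-|g'|$ is bounded over all $n$ and all $g,g'\in\operatorname{supp}\mu^{*n}$. Then $|Z_n|\ge n\ell-C$, and there are no lower deviations. **We assume throughout that $\mu$ is not degenerate.**

For $r=\Lambda'(t)$, let $s_n(r)$ be the positive solution $s$ of
$$\Lambda(t+s)+\Lambda(t-s)-2\Lambda(t)=1/n.$$
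In the cases below it exists and is unique for large $n$. The symbols $\lesssim$ and $\asymp$ denote bounds up to constants for all large $n$. The constants may depend on $\mu$ and $r$.

**Theorem A (no moment condition).** There is $t_0<0$ such that $\Lambda$ is $C^1$ and strictly convex on $(t_0,0)$, and $\Lambda'$ maps this interval onto an interval $(r_0,\ell)$. For every $r\in(r_0,\ell)$,
$$\mathbb P(|Z_n|\le rn)\asymp\mathbb P\big((Z_no,Z_\infty)_o\le rn\big)\asymp s_n(r)\,e^{-nI(r)},\qquad s_n(r)=n^{-1/2+o(1)}.$$
If $X$ is strongly hyperbolic, for instance a tree or a CAT(−1) space, then $t_0$ can be chosen so that $I$ is real-analytic on $(r_0,\ell)$ and both probabilities are $\asymp n^{-1/2}e^{-nI(r)}$.

The case $\ell=\infty$ is included. With moments, we can identify the range of speeds.

**Theorem B.** Suppose $\Phi_1(t)<\infty$ for all $t$. Put $t_c=\inf\{t:\Lambda(t)>\Lambda(-\infty)\}\in[-\infty,0)$.

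1. $\Lambda$ is $C^1$ and strictly convex on $(t_c,\infty)$. Let $(r_c,r_{\max})\ni\ell$ be the image of this interval under $\Lambda'$. Then $I$ is $C^1$ and strictly convex on $(r_c,r_{\max})$ and infinite above $r_{\max}$. On $[0,r_c)$ it is affine if $t_c>-\infty$, and infinite otherwise.
2. For $r_c<r<\ell$ we have $\mathbb P(|Z_n|\le rn)\asymp s_n(r)e^{-nI(r)}$. For $\ell<r<r_{\max}$ we have $\mathbb P(|Z_n|\ge rn)\asymp s_n(r)e^{-nI(r)}$. In both cases $s_n(r)=n^{-1/2+o(1)}$.
3. If $X$ is a hyperbolic group with a word metric, and $\mu$ is a symmetric generating measure on it, then $r_c=0$.

Some restriction on $r$ is unavoidable.

**Proposition C.** There is a finitely supported non-elementary walk on a proper CAT(−1) space for which $r_c>0$ and $\mathbb P(|Z_n|\le rn)=O(n^{-1}e^{-nI(r)})$ for all small $r>0$.

I do not know whether $s_n(r)\asymp n^{-1/2}$ holds in every hyperbolic space.

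### Method

As in Bahadur–Rao [BR], we tilt the walk by $e^{t|Z_n|}$ and prove a local limit estimate. The difficulty is that distances in $X$ add only up to bounded errors, with no regularity to support a spectral argument. We show instead that the tilted laws form a convolution semigroup up to constants (§3). We compare them with a mixing stationary process (§4), and obtain the local estimate from an $L^2$ contraction (§5).

Pivotal times come from [G], and the insertion of Schottky elements from [BMSS]. The cutting of paths is inspired by Ornstein–Zernike theory [IV].

## 2. Geometric input

Let $\mathcal A=\operatorname{supp}\mu$. For a word $w\in\mathcal A^n$, write $\|w\|=n$, let $\mu(w)$ be the product of the probabilities of its letters, and let $|w|$ be the displacement of their product. The letters $C,c$ denote positive constants that may change.

### 2.1. Pivotal times

We recall [G, Corollary 3.13 and §§4.1–4.2]. There are $M$, $C_0$ and a finite Schottky set $S\subset\operatorname{supp}\mu^{*M}$ with the following property. For all $x,y\in X$, at least 99% of $a\in S$ satisfy $(x,ay)_o\le C_0$, and the same holds with $a^{-1}$. We represent each $a\in S$ by a word of length $M$.

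On an enlarged probability space, blocks of $2M$ steps are independently declared *special* or *ordinary*. A special block has positive probability and equals $ab$, with $a,b$ independent and uniform in $S$.

Consider a product $w_0a_1b_1w_1\cdots a_Jb_Jw_J$. Let $y_i^-,y_i,y_i^+$ be the positions before $a_i$, after $a_i$ and after $b_i$. Let $y_{J+1}^-$ be the endpoint. Sets of pivotal times are defined inductively from $P_0=\emptyset$. Let $k=\max P_{i-1}$, with $y_k=o$ if $P_{i-1}$ is empty. If
$$(y_k,y_i)_{y_i^-}\le C_0,\qquad (y_i^-,y_i^+)_{y_i}\le C_0,\qquad (y_i,y_{i+1}^-)_{y_i^+}\le C_0,\tag{2.1}$$
then $P_i=P_{i-1}\cup\{i\}$. Otherwise $P_i=P_{i-1}\cap[1,m]$, where $m\in P_{i-1}$ is maximal such that $y_{i+1}^-$ lies in a certain "chain-shadow" determined equivariantly by $(y_m,y_m^+)$. If there is no such $m$, then $P_i=\emptyset$.

We use two facts.

**(P1)** For arbitrary fixed isometries $w_i$, we have $\mathbb P(P_J=\emptyset)\le e^{-cJ}$ [G, Proposition 4.10].

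**(P2)** Let $P_J=\{k_1<\dots<k_p\}$. Any three points $x,y,z$ taken in order from $o,y_{k_1},\dots,y_{k_p},y_{J+1}^-$ satisfy $(x,z)_y\le C$. Also $d(y_{k_i},y_{k_j})\ge|j-i|$ [G, Lemmas 4.4, 3.7 and 3.8].

**Lemma 2.1 (gluing).** There is $C_1$ such that, for all words $u,v$, at least 99% of $a\in S$ satisfy $\big||uav|-|u|-|v|\big|\le C_1$.

*Proof.* Apply the Schottky property to $x=u^{-1}o$ and $y=vo$, and use that $S$ is finite. ∎

**Lemma 2.2.** There are $R_0,\kappa_0,C>0$ with the following property. For all isometries $f,h,h'$ and all $k$, with probability at least $1-Ce^{-\kappa_0k}$, some $j\in[0,k]$ satisfies
$$(o,fZ_kho)_{fZ_jo}\le R_0\quad\text{and}\quad(o,fZ_kh'o)_{fZ_jo}\le R_0.$$

*Proof.* Outside an exponentially small event, $Z_k$ contains $J\ge ck$ special blocks. Absorb $f$ into $w_0$. Absorb the leftover steps and either $h$ or $h'$ into $w_J$.

By (P1), both resulting sets $P_J$ are nonempty outside an exponentially small event. Both are initial segments of the same set $P_{J-1}\cup\{J\}$, so they have the same first element $i$. Apply (P2) at $y_i$. This point is at bounded distance from $y_i^-$, which has the form $fZ_jo$. ∎

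### 2.2. Cutting a word

Fix $R$. Let $w=g_1\dots g_n$, let $x_i=g_1\cdots g_io$, and let $1\le m\le n$. Define

- $m_+$ as the least index $\ge m$ with $(o,x_n)_{x_{m_+}}\le R$;
- $m_-$ as the greatest index $<m$ with $(o,x_{m_+})_{x_{m_-}}\le R$.

These exist because $n$ and $0$, respectively, qualify. The *cut at $m$* is the factorization $w=uzv$ with $z=g_{m_-+1}\dots g_{m_+}$. It satisfies
$$|w|\ge|u|+|z|+|v|-4R.\tag{2.2}$$

Given $n,m,u,v$, let $\mathcal Z(u,v)$ be the set of $z$ for which the cut of $uzv$ at $m$ is this factorization. All these $z$ have the same length. Call $\kappa>0$ *admissible* if there are $R,C$ such that always
$$\mu(\mathcal Z(u,v))\le Ce^{-\kappa\|z\|}.$$

**Lemma 2.3.** The number $\kappa_0/2$ is admissible. If all exponential moments are finite, then every $\kappa\in(0,-\Lambda(-\infty))$ is admissible.

*Proof.* Take $R=R_0$. No index in $[m,m_+-1]$ satisfies the condition defining $m_+$. No index in $[m_-+1,m-1]$ satisfies the condition defining $m_-$. One of these intervals spans at least $(\|z\|-3)/2$ steps. Condition on all other letters and apply Lemma 2.2. This proves the first claim.

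For the second, we use the following contraction property:
$$(o,e)_x>R\ \text{ and }\ d(x,y)\le R-\delta\quad\Longrightarrow\quad|(x,e)_o-(y,e)_o|\le\delta.\tag{2.3}$$
Indeed, $(x,y)_o\ge d(o,x)-d(x,y)>(x,e)_o+\delta$, and two applications of hyperbolicity give (2.3). With no hypothesis, the difference in (2.3) is at most $d(x,y)$.

Put $k=\|z\|$. Split $z$ into at most $k/L+3$ consecutive groups of at most $L$ letters, with $g_m$ forming its own group. Let $H$ be the sum of $|G|\mathbf 1_{|G|>R-\delta}$ over the groups $G$. Apply (2.3) with $e=x_{m_+}$ to the groups before $g_m$, and with $e=x_n$ to those after it. This gives
$$V:=|(x_{m_-},x_{m_+})_o-(x_m,x_{m_+})_o|+|(x_m,x_n)_o-(x_{m_+},x_n)_o|\le R+\delta(k/L+3)+H.$$
Since $(x_{m_+},x_n)_o\ge d(o,x_{m_+})-R$, hyperbolicity gives $(x_{m_-},x_{m_+})_o\ge d(o,x_{m_+})-R-\delta-V$. Hence
$$|z|=(o,x_{m_+})_{x_{m_-}}+d(o,x_{m_+})-(x_{m_-},x_{m_+})_o\le3R+4\delta+\delta k/L+H.$$

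Choose $\lambda,\varepsilon>0$ with $\Lambda(-\lambda)+2\lambda\varepsilon\le-\kappa$, and choose $L\ge\delta/\varepsilon$. Every $z\in\mathcal Z(u,v)$ satisfies $|z|\le C+2\varepsilon k$ or $H\ge\varepsilon k$.

The first event has probability at most $e^{\lambda(C+2\varepsilon k)}\Phi_k(-\lambda)\le Ce^{-\kappa k}$. For the second, put $\theta=(\kappa+1)/\varepsilon$. Take $R$ so large that $\mathbb E\exp(\theta|Z_j|\mathbf 1_{|Z_j|>R-\delta})\le2$ for all $j\le L$. The groups are independent, so $\mathbb P(H\ge\varepsilon k)\le2^ke^{-(\kappa+1)k}$. ∎

## 3. The tilted measures

Call $t$ *regular* if one of the following holds:

- $t<0$ and $\Lambda(t)>-\kappa$ for some admissible $\kappa$;
- $t>0$ and $\Phi_1(t')<\infty$ for some $t'>t$.

The regular parameters form an open set. In §§3–5 we fix one of them, and put
$$W(w)=\mu(w)e^{t|w|-\|w\|\Lambda(t)},\qquad \alpha_n=\sum_{w\in\mathcal A^n}W(w)=\Phi_n(t)e^{-n\Lambda(t)}.$$
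Let $Q_n=W/\alpha_n$, a probability measure on $\mathcal A^n$. Let $p_n$ be the law of $|w|$ under $Q_n$.

For $t<0$ we cut words as in §2.2. For $t>0$ we use the trivial cut $z=g_m$. Write $\Delta=|uzv|-|u|-|v|$. For some $\gamma>0$,
$$\sum_{z\in\mathcal Z(u,v)}W(uzv)e^{\gamma|\Delta|}\le Ce^{-\gamma\|z\|}W(u)W(v),\tag{3.1}$$
$$W(uzv)\le CW(u)W(z)W(v)\qquad(z\in\mathcal Z(u,v)).\tag{3.2}$$
For $t<0$, these follow from (2.2) and admissibility, with $\gamma\le\min\{|t|,\kappa+\Lambda(t)\}$. For $t>0$, they follow from $\Delta\le|z|$, with $\gamma\le\min\{t,t'-t\}$. The constants are locally uniform in $t$.

**Lemma 3.1.** We have $c\le\alpha_n\le C$ for all $n$, locally uniformly in $t$.

*Proof.* Gluing gives $\alpha_{n+m+M}\ge c\alpha_n\alpha_m$, so $\alpha_{k(n+M)}\ge(c\alpha_n)^k$. Since $\alpha_N=e^{o(N)}$, it follows that $\alpha_n\le1/c$.

Put $B_n=\sum_{k\le n}e^{-\gamma(n-k)/2}\alpha_k$. For $k\ge1$, cutting at $n+1$ and using (3.1) gives
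$$\alpha_{n+k}\le CB_n\sum_{j\le k}e^{-\gamma(k-j)}\alpha_j.$$
Multiply by $e^{-\gamma(m-k)/2}$ and sum over $1\le k\le m$. The result is at most $CB_nB_m$. The remaining terms of $B_{n+m}$ sum to $e^{-\gamma m/2}B_n\le B_mB_n$. Thus $B_{n+m}\le CB_nB_m$.

As $B_N\ge\alpha_N=e^{o(N)}$, this forces $B_n\ge1/C$. Since $(\alpha_k)$ is bounded, some $k\le n$ within bounded distance of $n$ has $\alpha_k\ge c$. Finally, appending a fixed letter shows that $\alpha_{k+1}\ge c\alpha_k$. ∎

**Lemma 3.2.** Under $Q_n$, the letter $g_m$ and the *defect* $|g_1\dots g_m|+|g_{m+1}\dots g_n|-|w|$ are tight, uniformly in $m\le n$. Moreover, for every $\varepsilon>0$ there is $K$ such that, for all $n,m$ and $E$,
$$Q_{n+m}(E)\le K\,(Q_n\otimes Q_m)(E)+\varepsilon.\tag{3.3}$$

*Proof.* Cut at $m$. By (3.1) and Lemma 3.1, $\|z\|$ and $\Delta$ are uniformly tight. By (3.2), a given word $z$ is the middle factor with probability at most $C\|z\|W(z)$. Since $W$ is summable on each $\mathcal A^k$, the word $z$ itself is uniformly tight.

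The word $z$ contains $g_m$, and the defect lies between $0$ and $|\Delta|+\sum_{g\in z}|g|$. This proves tightness. Where the defect is bounded, $Q_{n+m}\le K\,Q_n\otimes Q_m$, which gives (3.3). ∎

For $F:\mathbb R\to[0,\infty]$, put $F^*(x)=\sup_ye^{-\gamma'|y|}F(x+y)$. For families of measures, write $\rho\preceq\rho'$ if
$$\int F\,d\rho\le C\int F^*\,d\rho'\quad\text{for all }F\ge0,$$
with $C,\gamma'>0$ independent of the indices. This relation is transitive, and it is preserved by convolution and reflection.

**Lemma 3.3.** We have $p_{n+m}\preceq p_n*p_m\preceq p_{n+m}$.

*Proof.* First we show that, for $0\le i\le n$,
$$\int F\,dp_{n-i}\le C\int\sup_{|y|\le Ci}F(x+y)\,dp_n(x).\tag{3.4}$$
For $i<M$, append a fixed letter $i$ times. For $i\ge M$, glue on the words $v\in\mathcal A^{i-M}$ with $|v|\le Ci$. These carry at least half of $Q_{i-M}$, by Markov's inequality and the bound $\int e^{\gamma x}dp_j\le Ce^{Cj}$.

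For any $\gamma'\le\gamma$, cutting at $n$ and using (3.1) gives
$$\int F\,dp_{n+m}\le C\sum_{i,j\ge0}e^{-\gamma(i+j)}\int F^*\,d(p_{n-i}*p_{m-j}).$$
Now use (3.4) and $F^*(x+y)\le e^{\gamma'|y|}F^*(x)$, with $\gamma'$ small. This proves the first relation.

For the second, gluing gives $p_n*p_m\preceq p_{n+m+M}$. Then $p_{n+m+M}\preceq p_{n+m}*p_M\preceq p_{n+m}$, because $p_M$ has an exponential moment. ∎

## 4. A mixing comparison process

**Proposition 4.1.** There are probability measures $q_n$ on $\mathbb R$, with characteristic functions $\varphi_n$, satisfying the following.

(a) $p_n\le Cq_n$.

(b) For every $\varepsilon>0$ there is $L$ such that $q_n(B)\le Cp_n(B+[-L,L])+\varepsilon$ for all $B\subset\mathbb R$ and $n\ge L$. The constant $C$ does not depend on $\varepsilon$.

(c) $\sup_{n,m}|\varphi_{n+m}(\theta)-\varphi_n(\theta)\varphi_m(\theta)|\to0$ as $\theta\to0$.

(d) The functions $|\varphi_n|^2$ are not equicontinuous at $0$.

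*Proof.* **Construction.** Choose $n,m$ independently and uniformly in $\{1,\dots,N\}$. Write a word with law $Q_{n+m}$ at the positions $-n+1,\dots,m$, and fill the other positions with a fixed letter. This defines a measure $Q^{(N)}$ on $\mathcal A^{\mathbb Z}$. Using $Q_n\otimes Q_m$ instead defines a product measure $\nu_N^-\otimes\nu_N^+$ on the past (positions $\le0$) and the future (positions $>0$).

By Lemma 3.2, along a subsequence these measures converge weakly to limits $Q$ and $\nu^-\otimes\nu^+$. The shift $T$ changes $Q^{(N)}$ by $O(1/N)$ in total variation, so $Q$ is stationary. By (3.3),
$$Q\ll\nu^-\otimes\nu^+.\tag{4.1}$$
Let $q_n$ be the law of $X_n=|g_1\dots g_n|$ under $Q$.

For a word $y$, let $\Pi_y$ be the law of the sequence consisting of a $\nu^-$-past, then $aya'$, then a $\nu^+$-future. Here $a,a'$ are uniform in $S$, and all choices are independent. We claim that there is a measure $\Pi_y'\le\Pi_y$ such that
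$$cW(y)\Pi_y'\le Q,\quad\text{and the (past, future) marginal of }\Pi_y'\text{ is at least }0.98\,\nu^-\otimes\nu^+.\tag{4.2}$$
To see this, make the same construction with $\nu_N^\pm$, keeping only the words $uaya'v$ for which both gluings of Lemma 2.1 succeed. Such words satisfy $W(uaya'v)\ge cW(u)W(y)W(v)$. So (4.2) holds at level $N$, up to an error of mass $O_y(1/N)$. Pass to a subsequential limit.

**Proof of (a).** By (4.2) and stationarity, every word $y$ occurs at a given position with $Q$-probability at least $cW(y)$.

**Proof of (b).** Consider a window of $n$ consecutive letters in a word $w$ with law $Q_N$. Cut $w=w'z_2v$ at the last letter of the window. Suppose that $w'$ misses the last $j$ letters of the window. If $j<n$, cut $w'=uz_1y$ at the first letter of the window. Then $y$ is the window with its first $i$ and last $j$ letters removed.

By (3.1), $j$ has an exponential tail. By (3.1) applied twice, a given triple $(i,j,y)$ has probability at most $Ce^{-\gamma(i+j)}W(y)$. For large $L_0$ and $n>2L_0$, we therefore have $i,j\le L_0$ outside an event of probability $\varepsilon/2$.

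The letters are tight. So, outside a further event of probability $\varepsilon/2$, the displacement of the window is within some constant $L_1$ of $|y|$. It thus lies in $B$ with probability at most
$$C\sum_{i,j\le L_0}e^{-\gamma(i+j)}p_{n-i-j}(B+[-L_1,L_1])+\varepsilon.$$
Apply (3.4), average over windows, and pass to the limit.

**Mixing.** The argument is in the spirit of the zero–one laws surveyed in [B]. Let $Q^\pm$ be the past and future marginals of $Q$. Let $\mathcal F_{\le k}$ and $\mathcal F_{>k}$ be the coordinate σ-fields. Taking $y$ empty in (4.2) gives
$$Q(B\cap T^{-2M}B')\ge c\,\nu^-(B)\nu^+(B')\qquad(B\in\mathcal F_{\le0},\ B'\in\mathcal F_{>0}).\tag{4.3}$$
Thus $\nu^\pm\le CQ^\pm$. With (4.1), this shows that $Q^\pm$ is equivalent to $\nu^\pm$ and that $Q\ll Q^-\otimes Q^+$.

Suppose that $B'\in\bigcap_k\mathcal F_{>k}$ has $0<Q(B')<1$. Approximate its complement by events $B_k\in\mathcal F_{\le k}$, so that $Q(B_k\cap B')\to0$. By (4.3) and stationarity,
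$$Q(B_k\cap B')\ge c\,\nu^-(T^kB_k)\,\nu^+(T^{k+2M}B').$$
The right side stays bounded below because $Q^\pm\ll\nu^\pm$. This contradiction shows that the future tail σ-field is trivial.

Approximate $dQ/d(Q^-\otimes Q^+)$ in $L^1$ by finite sums $\sum f_i\otimes h_i$. By reverse martingale convergence, $\mathbb E_Q[h_i\mid\mathcal F_{>k}]\to\mathbb E_Qh_i$ in $L^1$. It follows that
$$\sup_{F,H}|\mathbb E_Q(FH)-\mathbb E_QF\,\mathbb E_QH|\longrightarrow0\qquad(k\to\infty),\tag{4.4}$$
where $|F|,|H|\le1$, $F$ is $\mathcal F_{\le0}$-measurable, and $H$ is $\mathcal F_{>k}$-measurable. In particular, $Q$ is ergodic.

**Proof of (c).** Applying (3.3) twice shows that the law of $g_1\dots g_n$ under $Q$ is absolutely continuous with respect to $Q_n$, uniformly in $n$. So letters and defects are also uniformly tight under $Q$.

For fixed $k$, put $X'=|g_{n+k+1}\dots g_{n+m}|$, with $X'=0$ if $m\le k$. Both $X_{n+m}-X_n-X'$ and $X'-|g_{n+1}\dots g_{n+m}|$ are tight, uniformly in $n,m$. Apply (4.4) to $e^{i\theta X_n}$ and $e^{i\theta X'}$. Let $\theta\to0$, and then $k\to\infty$.

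**Proof of (d).** Suppose that (d) fails. Then the symmetrizations of the $q_n$ are tight, so $X_n-c_n$ is tight for some constants $c_n$. Tightness of defects gives $|c_{n+m}-c_n-c_m|\le C$. Hence $c_n=\rho n+O(1)$ for some $\rho$.

Call a word $w$ *typical* if $\big||w|-\rho\|w\|\big|\le K$. Since $\nu^\pm\le CQ^\pm$, we can choose $K$ so that every window is typical with probability at least $0.99$ under each of $Q,\nu^-,\nu^+$. Set
$$F_N=N^{-2}\sum_{n,m=1}^N\mathbf 1\{g_{-n+1}\dots g_m\text{ is not typical}\}.$$
Then $\|F_N\circ T-F_N\|_\infty\to0$. By ergodicity, every weak-* limit of $(F_N)$ in $L^\infty(Q)$ is a constant at most $0.01$. The measure $\Pi_y'$ is absolutely continuous with respect to $Q$ and has mass at least $0.98$. Therefore, for every $y$,
$$\limsup_N\int F_N\,d\Pi_y\le0.03.$$

By non-degeneracy, some word $y$ has $\big||y|-\rho\|y\|\big|>3K+2C_1+2M|\rho|$. If $u,v$ are typical and both gluings succeed, then $uaya'v$ is not typical. Thus $\liminf_N\int F_N\,d\Pi_y\ge0.96$, a contradiction. ∎

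## 5. A local limit estimate

Let $\bar x_n$ and $\sigma_n^2$ be the mean and variance of $p_n$. Let $Y_n$ be the difference of two independent samples from $p_n$.

**Proposition 5.1.**

1. $\sigma_n=n^{1/2+o(1)}$, and $\mathbb Ee^{c|Y_n|/\sigma_n}\le C$ for large $n$.
2. $p_n([x,x+1])\le C/(1+\sigma_n)$ for all $x$ and $n$.
3. For every $A_1$ there is $L$ such that $p_n([x-L,x+L])\gtrsim1/\sigma_n$, uniformly for $|x-\bar x_n|\le A_1\sigma_n$.

*Proof.* Apply Lemma 3.3 to $F(x)=x^2$ after symmetrizing, and also to $F(x)=|x-\bar x_n-\bar x_m|$. For all $n,m$, this gives
$$1+\sigma_{n+m}\asymp1+\sigma_n+\sigma_m,\qquad|\bar x_{n+m}-\bar x_n-\bar x_m|\le C(1+\sigma_n+\sigma_m).\tag{5.1}$$
Below, (a)–(d) refer to Proposition 4.1.

**Step 1: exponential moments.** For a small $\beta>0$, define $\tau_n\ge0$ by
$$\tau_n^{-1}=\inf\{\theta>0:|\varphi_n(\theta)|^2\le1-\beta\}.$$
By (d), $\sup_n\tau_n=\infty$ when $\beta$ is small. A symmetric variable $Y$ with characteristic function $\psi$ satisfies $\mathbb P(|Y|>2/u)\le u^{-1}\int_{-u}^u(1-\psi)$. Together with (a), this gives
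$$\mathbb P(|Y_n|>2\tau_n)\le C\beta.\tag{5.2}$$

The inequality $1-\psi(2\theta)\le4(1-\psi(\theta))$ gives $|\varphi_n(1/(2\tau_n))|^2\le1-\beta/4$. Also $(1-\beta/4)^4<(1-\beta)^{1/2}$. So (c) implies that, once $\tau_n$ is large enough, $\tau_{n'}\ge2\tau_n$ for all $n'\ge8n$. Fix $n_0$ with $\tau_{n_0}$ this large, and put $n_k=8^kn_0$. Iteration shows that $\tau_n\to\infty$.

Let $E_k=\mathbb E\exp(|Y_{n_k}|/(A\tau_{n_k}))$. Choose $A$ so large that $E_0\le3$, $e^{2/A}\le2$ and $1/(A\tau_{n_0})\le\gamma'$. By Cauchy–Schwarz, (5.2) and $p_{8n}\preceq p_n^{*8}$,
$$E_{k+1}\le2+\Big(C\beta\;\mathbb Ee^{|Y_{n_{k+1}}|/(A\tau_{n_k})}\Big)^{1/2}\le2+(C'\beta E_k^8)^{1/2}.$$
The constant $C'$ is independent of $\beta$, $n_0$ and $A$. We choose $\beta$ at the outset so that $3^8C'\beta\le1$. Then $E_k\le3$ for all $k$.

Now let $n_{k+1}\le n<n_{k+2}$. From $p_n*p_{n_{k+2}-n}\preceq p_{n_k}^{*64}$ we get $\mathbb E\cosh(Y_n/(A\tau_{n_k}))\le C$. Since $\tau_n\ge\tau_{n_k}$, this gives $\mathbb Ee^{|Y_n|/(A\tau_n)}\le C$. In particular $\sigma_n\lesssim\tau_n$.

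Conversely, (b) and Chebyshev's inequality show that the laws $q_n$, centred at $\bar x_n$ and divided by $1+\sigma_n$, are tight. Hence $\tau_n\lesssim1+\sigma_n$. Thus $\sigma_n\asymp\tau_n\to\infty$, and the exponential moment bound follows.

**Step 2: Gaussian limits.** Rescale $q_n$ and $p_n$ by $x\mapsto(x-\bar x_n)/\sigma_n$. Let $\lambda$ and $\lambda'$ be their limits along a subsequence. By (a) and (b), $c\lambda'\le\lambda\le C\lambda'$. By Step 1, $\lambda'$ has mean $0$, variance $1$ and bounded fourth moment. So all such limits $\lambda$ have variance in $[c,C]$ and uniformly bounded fourth moments.

Fix $k$. By (c), $\varphi_n(\theta/\sigma_n)-\varphi_{\lfloor n/k\rfloor}(\theta/\sigma_n)^k\to0$. Using (5.1), we see that $\lambda$ is the $k$-th convolution power of an affine image of another such limit. The ratio of the fourth central moment to the squared variance of this factor is bounded independently of $k$. Letting $k\to\infty$, Lyapunov's central limit theorem shows that $\lambda$ is Gaussian.

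Consequently $|\varphi_n(\theta/\tau_n)|^2\to(1-\beta)^{\theta^2}$ locally uniformly. By (c), $\tau_{2n}/\tau_n\to\sqrt2$. With (5.1), this proves assertion 1.

We can also choose Gaussian laws $\mathcal N_n$, with mean $\bar x_n+O(\sigma_n)$ and standard deviation $\asymp\sigma_n$, such that
$$\sup_{|\theta|\le A/\sigma_n}|\varphi_n(\theta)-\widehat{\mathcal N}_n(\theta)|\to0\quad\text{for every }A.\tag{5.3}$$

**Step 3: intermediate frequencies.** We claim that for every $\varepsilon>0$ there are $A$ and $K\ge2$ such that
$$|\varphi_n(\theta)|\le\varepsilon\quad\text{whenever}\quad A/\sigma_n\le|\theta|\le1/K.\tag{5.4}$$
Choose $A_0$ so that every limit $\lambda$ has $|\hat\lambda|\le1/4$ outside $(-A_0,A_0)$. Given $\theta$, let $m$ be minimal with $\sigma_m|\theta|\ge A_0$. As $\theta\to0$, we have $m\to\infty$, while $\sigma_m|\theta|$ stays bounded by (5.1). So $|\varphi_m(\theta)|\le1/2$ for small $\theta$.

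Choose $k$ with $2^{-k}\le\varepsilon/2$. If $A$ is large, then $\sigma_n|\theta|\ge A$ forces $n\ge km$, again by (5.1). For small $\theta$, (c) now gives $|\varphi_n(\theta)|\le2^{-k}+\varepsilon/2$.

**Step 4: the upper bound.** Let $h$ be the convolution of the Fejér and Cauchy densities, so that $\hat h(\theta)=(1-|\theta|)_+e^{-|\theta|}$. The function $h$ is comparable to $(1+x^2)^{-1}$. Put $h_K(x)=h(x/K)/K$. For all $K\ge1$,
$$h_K(x+y)\le C(1+y^2)h_K(x).\tag{5.5}$$
Hence $\rho\preceq\rho'$ implies $\rho*h_K\le C\rho'*h_K$ pointwise, with $C$ independent of $K$.

Let $U_n=\|p_n*h_K\|_2^2$, $n'=\lfloor n/2\rfloor$ and $n''=n-n'$. By Lemma 3.3 and (a), $p_n\preceq p_{n'}*q_{n''}$. Plancherel's theorem and (5.4) give
$$U_n\le C\varepsilon^2U_{n'}+CA/\sigma_n,$$
where $C$ is independent of $\varepsilon$, $A$ and $K$. Since $\sigma_n\lesssim\sigma_{n'}$, a small fixed $\varepsilon$ yields $\sigma_nU_n\le\frac12\sigma_{n'}U_{n'}+C$ for large $n$. Thus $U_n\lesssim1/\sigma_n$. By Cauchy–Schwarz,
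$$p_n*h_K*h_K\le C\,(p_{n'}*h_K)*(p_{n''}*h_K)\le C\sqrt{U_{n'}U_{n''}}\lesssim1/\sigma_n.$$
This proves assertion 2. In turn, assertion 2 implies
$$\sup_{K\ge1}\|p_n*h_K\|_\infty\lesssim\frac1{\sigma_n},\qquad\int_{-1/2}^{1/2}|\hat p_n|^2\lesssim\|p_n*h_1\|_2^2\lesssim\frac1{\sigma_n}.\tag{5.6}$$

**Step 5: the lower bound.** Write $n=m_1+m_2+m_3$ with $|m_i-n/3|\le1$, and put $\rho=p_{m_1}*p_{m_2}$. Take a new small $\varepsilon$, and take $K$ from (5.4). By (5.3) and (5.4), for large $n$ we have $|\varphi_{m_3}-\widehat{\mathcal N}_{m_3}|\le2\varepsilon$ on $[-1/K,1/K]$. Fourier inversion and (5.6) give
$$\|\rho*q_{m_3}*h_K-\rho*\mathcal N_{m_3}*h_K\|_\infty\le C\varepsilon/\sigma_n.$$

Suppose $|x-\bar x_n|\le A_1\sigma_n$ and $\sigma_n\ge K$. At least half the mass of $\rho*h_K$ lies within $O(\sigma_n)$ of $\bar x_{m_1}+\bar x_{m_2}$. By (5.1), it follows that $\rho*\mathcal N_{m_3}*h_K(x)\ge c_1/\sigma_n$, with $c_1$ independent of $\varepsilon$ and $K$.

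The function $F(y)=\rho*h_K(x-y)$ is at most $C/\sigma_n$ by (5.6). Apply (b) to its level sets and use (5.5). This gives
$$\frac{c_1-C\varepsilon}{\sigma_n}\le\int F\,dq_{m_3}\le C_\varepsilon\int F\,dp_{m_3}+\frac{C\varepsilon}{\sigma_n}.$$
Fix $\varepsilon$ small. Since $\rho*p_{m_3}\preceq p_n$, we obtain $p_n*h_K(x)\gtrsim1/\sigma_n$.

By assertion 2, the points at distance more than $L$ from $x$ contribute at most $CK/(L\sigma_n)$ to this convolution. Taking $L$ large proves assertion 3. ∎

## 6. The deviation estimates

**Proposition 6.1.** The function $\Lambda$ is $C^1$ and strictly convex on every interval of regular parameters. Let $t$ be regular and $r=\Lambda'(t)$. Then $s_n(r)\asymp1/\sigma_n=n^{-1/2+o(1)}$. Moreover, $s_n(r)e^{-nI(r)}$ is comparable to $\mathbb P(|Z_n|\le rn)$ if $t<0$, and to $\mathbb P(|Z_n|\ge rn)$ if $t>0$.

*Proof.* Put $\Psi(s)=\Lambda(t+s)+\Lambda(t-s)-2\Lambda(t)$. By Lemma 3.1, uniformly for small $s$,
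$$\mathbb E\cosh(sY_n)=\frac{\Phi_n(t+s)\Phi_n(t-s)}{\Phi_n(t)^2}\asymp e^{n\Psi(s)}.\tag{6.1}$$
Since $\sigma_n\to\infty$, we have $\Psi(s)>0$ for $s>0$. This gives strict convexity. It also shows that the solution $s_n$ of $\Psi(s_n)=1/n$ is well defined for large $n$.

Taking $s=s_n$ in (6.1) gives $s_n\sigma_n\lesssim1$. Taking $s=c/\sigma_n$ gives $n\Psi(c/\sigma_n)\le C$, so $s_n\gtrsim1/\sigma_n$ by convexity of $\Psi$. Therefore
$$\Psi(s)=s^{2+o(1)}\qquad(s\downarrow0).\tag{6.2}$$
In particular, $\Lambda$ is differentiable at every regular point. Being convex, it is $C^1$ there.

Jensen's inequality gives
$$e^{\pm s_n(\bar x_n-rn)}\le\int e^{\pm s_n(x-rn)}\,dp_n\lesssim e^{n(\Lambda(t\pm s_n)-\Lambda(t)\mp rs_n)}\le e^{n\Psi(s_n)}=e.$$
So $\bar x_n=rn+O(\sigma_n)$. Finally, $I(r)=tr-\Lambda(t)$, and for $t<0$,
$$\mathbb P(|Z_n|\le rn)=\alpha_ne^{-nI(r)}\int_{x\le rn}e^{-|t|(rn-x)}\,dp_n(x).$$
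The integral is $\lesssim1/\sigma_n$ by Proposition 5.1(2). It is $\gtrsim1/\sigma_n$ by Proposition 5.1(3), applied at $x=rn-L$. The case $t>0$ is symmetric. ∎

For regular $t<0$, the same computation gives, for all $j$ and $x$,
$$\mathbb P(|Z_j|\le x)\le Ce^{j\Lambda(t)-tx}/(1+\sigma_j).\tag{6.3}$$

### Proof of Theorem A for general $X$

Choose $t_0<0$ with $\Lambda(t_0)>-\kappa_0/2$. By Lemma 2.3, every $t\in(t_0,0)$ is regular.

For $r<\ell$, (1.1) gives $\Phi_n(t)\le e^{trn}+e^{-\kappa n}$. Hence $\Lambda(t)\le tr$ for $t<0$ near $0$. If $\ell<\infty$, Jensen's inequality gives $\Lambda(t)\ge t\ell$. Therefore $\Lambda'(0-)=\ell$ in all cases. By Proposition 6.1, only the upper bound for the Gromov product remains.

Fix an isometry $h$. Call $j\in[0,n]$ *good* if both $(o,Z_no)_{Z_jo}$ and $(o,Z_nho)_{Z_jo}$ are at most $R_0$. The index $0$ is good. If $j$ is good, hyperbolicity gives
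$$(Z_no,Z_nho)_o\ge|Z_j|-R_0-\delta.$$
By Lemma 2.2, given the first $j+1$ letters, the probability that no index in $[j+1,n]$ is good is at most $Ce^{-\kappa_0(n-j)}$. Sum over the last good index and use (6.3):
$$\mathbb P\big((Z_no,Z_nho)_o\le rn+\delta+1\big)\lesssim e^{-nI(r)}\sum_{j=0}^n\frac{e^{-(\kappa_0+\Lambda(t))(n-j)}}{1+\sigma_j}\lesssim\frac{e^{-nI(r)}}{\sigma_n}.$$
The last step uses $1+\sigma_n\le C(1+\sigma_j)(1+\sigma_{n-j})$, which follows from (5.1). The bound is uniform in $h$, so it applies to the independent element $h=Z_n^{-1}Z_N$.

By hyperbolicity, $\limsup_N(Z_no,Z_No)_o\le(Z_no,Z_\infty)_o+\delta$. Fatou's lemma as $N\to\infty$ completes the proof. ∎

### Proof of Theorem B

By Lemma 2.3, every $t\in(t_c,\infty)\setminus\{0\}$ is regular. For $t>0$ we have $t\ell\le\Lambda(t)\le n^{-1}\log\Phi_n(t)$ for every $n$. Hence $\Lambda'(0+)=\ell=\Lambda'(0-)$.

If $t_c$ is finite, $\Lambda$ is constant on $(-\infty,t_c]$, so its subdifferential at $t_c$ is $[0,r_c]$. Parts 1 and 2 now follow from Proposition 6.1 and Legendre duality.

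For part 3, let $1/\lambda_*$ be the spectral radius of the walk, and put
$$H_k(\lambda)=\sum_n\lambda^n\,\mathbb P(|Z_n|=k),\qquad H(\lambda)=\limsup_kH_k(\lambda)^{1/k}.$$
Under the hypotheses of part 3, [SWX, Theorem 1.1] states that $H$ is continuous and strictly increasing on $[1,\lambda_*]$, and that $H(\lambda_*)-H(\lambda)\sim C\sqrt{\lambda_*-\lambda}$ as $\lambda\uparrow\lambda_*$.

The identity $\sum_n\lambda^n\Phi_n(t)=\sum_ke^{tk}H_k(\lambda)$ shows that $\Lambda(-\log H(\lambda))=-\log\lambda$ for $1<\lambda<\lambda_*$. Returns to the identity give $\Lambda\ge-\log\lambda_*$ everywhere. Thus $t_c=-\log H(\lambda_*)$, and $\Lambda(t)-\Lambda(t_c)=O((t-t_c)^2)$. Hence $r_c=0$. ∎

## 7. Strongly hyperbolic spaces

The space $X$ is *strongly hyperbolic* if, for some $\lambda>0$ and all $x,y,z,w$,
$$e^{\frac\lambda2(d(x,y)+d(z,w))}\le e^{\frac\lambda2(d(x,z)+d(y,w))}+e^{\frac\lambda2(d(x,w)+d(y,z))}.\tag{7.1}$$
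All CAT(−1) spaces, including trees, are strongly hyperbolic [NS].

We show that $\Lambda$ is then real-analytic on some interval $(t_0,0)$. This completes Theorem A: (6.2) forces $\Lambda''>0$ there, so $I$ is analytic and $s_n(r)\sim(n\Lambda''(t))^{-1/2}$. The proof combines a renewal decomposition with a standard Mayer expansion.

**Renewal decomposition.** Consider a string of special and ordinary blocks as in §2.1, with $P_J\ne\emptyset$. Cut it between $a_k$ and $b_k$ for each $k\in P_J$. This gives an initial piece, some *bridges*, and a final piece. The bridge between consecutive elements $k<k'$ of $P_J$ is
$$\pi=b_kw_ka_{k+1}b_{k+1}\cdots w_{k'-1}a_{k'},$$
with its blocks recorded. Its *type* is $(b_k,b_{k'})$.

Bridges are characterized by three conditions:

- the third inequality of (2.1) holds at $k$;
- the pivot rule, started with $k$ present, gives $P_{k'-1}\cap[k,\infty)=\{k\}$;
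- the first two inequalities of (2.1) hold at $k'$.

While $k$ is present, the rule does not inspect anything before $y_k$. So these conditions depend only on $\pi$ and its type. Initial and final pieces are characterized in the same way. Hence strings with $P_J\neq\emptyset$ correspond bijectively to sequences of pieces with matching types. Pieces of every type exist: by the Schottky property, one can take them of the form $a$, $ba$ and $b$.

Let $n(\pi)$ be the number of blocks of a piece and $\mathrm p(\pi)$ the product of their probabilities. A special block is counted at its letter $a$. Pieces with $n(\pi)=n$ have total weight at most $Ce^{-cn}$. Indeed, up to an exponentially small weight they contain at least $cn$ special blocks, and none of the interior ones survives as a pivot. So (P1) applies, with $w_0=b_kw_k$ for bridges and final pieces. The same bound holds for strings with $P_J=\emptyset$.

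Define matrices indexed by $S\times S$:
$$B(\zeta)=\sum_\pi\mathrm p(\pi)\zeta^{n(\pi)},\qquad G(\zeta,t)=\mathrm{Id}+\sum_{m\ge1}\ \sum_{\pi_1,\dots,\pi_m}e^{t|\pi_1\cdots\pi_m|}\prod_i\mathrm p(\pi_i)\zeta^{n(\pi_i)}.$$
The sums run over bridges with matching types, and each term contributes to the entry given by its two end types.

By (P2), displacement is additive up to $O(1)$ across the first and last cuts. The tail bounds therefore show that, for $t\le0$ near $0$, $G(\cdot,t)$ has the same radius of convergence as $\sum_n\Phi_{2Mn}(t)\zeta^n$. This radius is $e^{-2M\Lambda(t)}$.

At $t=0$ we have $G=\sum_mB^m$. So the positive matrix $B(1)$ has Perron eigenvalue $1$. This eigenvalue is simple and has positive derivative in $\zeta$. Hence $\det(\mathrm{Id}-B(\zeta))$ has a simple zero at $\zeta=1$.

**Expansion.** For a sequence of bridges, put $D(i,j)=|\pi_{i+1}\cdots\pi_j|$. Then
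$$D(0,m)=\sum_i|\pi_i|+\sum_{i<j}V_{ij},$$
where
$$V_{ij}=[D(i-1,j)+D(i,j-1)]-[D(i,j)+D(i-1,j-1)]$$
depends only on $\pi_i,\dots,\pi_j$. By (P2), each bracket is at least $|\pi_i|+|\pi_j|+2(j-i)-C$. So (7.1) gives $|V_{ij}|\le Ce^{-\lambda(j-i)}$.

Expand
$$e^{t\sum V_{ij}}=\sum_E\prod_{(i,j)\in E}(e^{tV_{ij}}-1),$$
where $E$ runs over sets of pairs. Split the sequence at each gap between consecutive bridges that no pair of $E$ straddles. For small $\zeta$ this gives $G=(\mathrm{Id}-F)^{-1}$, where $F(\zeta,t)$ is the sum of the terms with $m\ge1$ in which all $m-1$ gaps are straddled.

Such sets $E$ satisfy $\sum_{(i,j)\in E}(j-i)\ge m-1$. For complex $|t|\le1$, the sum over them is bounded by
$$\sum_E\prod_{(i,j)\in E}|e^{tV_{ij}}-1|\le e^{-\lambda(m-1)/2}\prod_{i<j}\big(1+C|t|e^{-\lambda(j-i)/2}\big)\le e^{-\lambda(m-1)/2+C|t|m}.$$
Also $|e^{t|\pi_i|}|\le1$ when $\operatorname{Re}t\le0$. For small $\eta$, the Perron eigenvalue of $B(1+\eta)$ is below $e^{\lambda/4}$. Therefore the series $F$ converges uniformly on
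$$\{|\zeta|\le1+\eta\}\times\{|t|\le\eta,\ \operatorname{Re}t\le0\}.$$
It is continuous there and holomorphic in the interior, and $F(\zeta,0)=B(\zeta)$.

By Rouché's theorem, for small $t$ the function $\det(\mathrm{Id}-F(\cdot,t))$ has exactly one zero $\zeta(t)$ near $1$. This zero is simple, hence holomorphic in $t$ for $\operatorname{Re}t<0$.

For real $t<0$, Pringsheim's theorem shows that $e^{-2M\Lambda(t)}$ is a singularity of $G(\cdot,t)$. It tends to $1$ as $t\uparrow0$, so it equals $\zeta(t)$. Thus $\Lambda$ is analytic on some interval $(t_0,0)$. ∎

## 8. Proof of Proposition C

The mechanism is the finiteness of the derivative of a Green function at its radius of convergence. It is known to produce phase transitions on free products [CGM].

Let $\mathbb Z^7$ act on the upper half-space $\mathbb H^8$ by horizontal translations, with $o$ at height $1$. Then $|v|=2\log(1+\|v\|_2)+O(1)$. Let $\Gamma=\mathbb Z^7*\langle g\rangle$. Take one copy of $\mathbb H^8$ for each coset in $\Gamma/\mathbb Z^7$, and join $fo$ to $fgo$ by a unit segment for each $f\in\Gamma$. This tree of spaces is proper and CAT(−1), and
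$$|v_0gv_1g\cdots gv_k|=k+\sum_i|v_i|.$$

Let $\nu$ be the step distribution of simple random walk on $\mathbb Z^7$, and put $\mu=(1-\varepsilon)\nu+\varepsilon\delta_g$. This measure is non-degenerate. It is non-elementary because $g$ and $vg$ are independent loxodromics for $v\ne0$.

We have $\nu^{*j}(v)\le C(1+j)^{-7/2}$ and $\sum_v(1+|v|^2)e^{-4|v|}<\infty$. So we can choose $\varepsilon\in(0,1)$ such that
$$\frac{\varepsilon}{1-\varepsilon}\,\nu^{*j}(v)\,e^{-4(1+|v|)}\qquad(j\ge0,\ v\in\mathbb Z^7)$$
is a probability distribution. Under it, $T=j+1$ and $D=1+|v|$ have finite variance. Let $(T_k,D_k)$ be the sum of $k$ independent copies of $(T,D)$, and put $\rho=\mathbb ED/\mathbb ET>0$.

Append the letter $g$ to a word of length $n$, and cut after every occurrence of $g$. For all $F\ge0$, this gives
$$\varepsilon\,\mathbb EF(|Z_n|+1)=(1-\varepsilon)^{n+1}\sum_k\mathbb E\big[e^{4D_k}F(D_k);\ T_k=n+1\big].\tag{8.1}$$
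Taking $F(x)=e^{-4x}$ gives $\Lambda(-4)\le\log(1-\varepsilon)$. Returns to $0$ inside $\mathbb Z^7$ give $\Lambda\ge\log(1-\varepsilon)$ everywhere. For $t>-4$, (8.1), the renewal theorem and the strong law of large numbers give
$$\Lambda(t)\ge\log(1-\varepsilon)+\rho(t+4).$$
Thus $t_c=-4$, $r_c\ge\rho$, and $I(r)=-4r-\log(1-\varepsilon)$ on $[0,\rho]$.

For $0\le r<\rho$, choose $b$ with $r/\mathbb ED<b<1/\mathbb ET$. If $T_k=n+1$ and $D_k\le rn+1$ for some $k$, then $T_{\lfloor bn\rfloor}\ge n+1$ or $D_{\lfloor bn\rfloor}\le rn+1$. By Chebyshev's inequality, both events have probability $O(1/n)$. Now (8.1) gives
$$\mathbb P(|Z_n|\le rn)=O\big(n^{-1}e^{-nI(r)}\big).\qquad∎$$
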